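\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Dom}{Dom}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\sps}{\mathfrak{h}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ad}{a^\dagger}
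\newcommand{\ren}{\mathrm{ren}}
\newcommand{\RWA}{\mathrm{RWA}}
\allowdisplaybreaks

\title[Optimal bounds for the rotating-wave approximation]{Optimal bounds for the rotating-wave approximation with structured and singular fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the error of the rotating-wave approximation for a spin of frequency $\alpha\omega_0$ coupled to a massive or massless boson field with dispersion $\alpha\omega$. The error is $O(\alpha^{-1})$ in the Hilbert space norm for every form factor $f$ with $f/(\omega+\omega_0)\in L^2$. Neither the rate nor the condition can be improved. When no renormalization is needed, the bound depends on the state only through its excitation number. The main tool is a dressing transformation built as a frequency-ordered product of Jaynes--Cummings rotations.

For continuous fields we show that the approximation, corrected by the Bloch--Siegert shift, remains valid for times of order $\alpha$. If the spectral density is bounded, a mild infrared condition extends this to times $o(\alpha^2)$.
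\end{abstract}

\maketitle

\section{Introduction}

A two-level system interacting linearly with a boson field is described by the first of the Hamiltonians
\begin{equation}\label{eq:models}
H=\alpha H_0+\sigma_x\big(a(f)+\ad(f)\big),\qquad
H_\RWA=\alpha H_0+\sigma_+a(f)+\sigma_-\ad(f).
\end{equation}
Here $H_0=\omega_0K+\dG(\omega)$, $K=\sigma_+\sigma_-$, and $\alpha$ sets the frequency scale. The \emph{rotating-wave approximation} (RWA) replaces the first Hamiltonian by the second. We ask how far apart the evolutions $U(t)$ and $U_\RWA(t)$ are for large $\alpha$, for which form factors $f$ they are close, and for how long.

For fields with an arbitrary spectrum, the first answer is due to Balmaseda, Lonigro and P\'erez-Pardo \cite[Theorem 3.19]{BLP}. They obtain an error $O(\alpha^{-1/2})$ when $\omega\ge m>0$, $\omega^{1/2}f\in L^2$, and the state lies in $\Dom (H_0+1)^{3/2}$. They leave open whether the rate $\alpha^{-1}$ holds in the Hilbert space norm, and whether rougher form factors can be admitted \cite[Section 4]{BLP}.

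To see where the difficulty lies, put
\[
\nu=\omega+\omega_0,\qquad g=f/\nu,\qquad Y=1-\alpha^{-1}\big(\sigma_+\ad(g)-\sigma_-a(g)\big).
\]
The counter-rotating terms cancel in $HY-YH_\RWA$, and what remains is $\alpha^{-1}$ times a quadratic expression in the field. For $f\in L^2$ this already gives the rate $\alpha^{-1}$; it is the single-mode argument of \cite{BFHL}, applied to all modes at once. However, the remainder contains $\ad(f)a(g)$, which is not densely defined when $f\notin L^2$. In fact it is the rotating terms that cause trouble at high frequencies. They must be removed to all orders, by a transformation that is still close to the identity.

\subsection{Results}

Let $\NN$ be the number of bosons plus $K$, and let $\beta=\int|f|^2/\nu\,\dd\mu$. If $\beta<\infty$, both models exist without counterterms, and we prove that
\begin{equation}\label{eq:intro}
\big\|[U(t)-U_\RWA(t)]\Phi\big\|\le\frac{18\|g\|}{\alpha}\big\|(\NN+1)^{1/2}\Phi\big\|+\frac{58\,\beta|t|}{\alpha}\big\|(\NN+1)\Phi\big\|
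\end{equation}
for all $\alpha>0$ and $t\in\mathbb R$. No mass gap and no bound on the energy of $\Phi$ are required. For the renormalized models the rate $\alpha^{-1}$ holds under the sole condition $g\in L^2$, with an explicit frequency weight on the state. Both statements are contained in Theorem~\ref{thm:main}, which answers the two questions above.

These estimates are sharp (Theorem~\ref{thm:lower}). For \emph{every} nonzero $f$ with $\beta<\infty$, the two coefficients $\|g\|$ and $\beta$ in \eqref{eq:intro} are attained as $\alpha\to\infty$, up to absolute constants. If $g\notin L^2$, the RWA fails as the ultraviolet cutoff is removed, however large $\alpha$ is (Proposition~\ref{prop:necessary}).

The right-hand side of \eqref{eq:intro} is no longer small when $t$ is of order $\alpha$. By Fermi's golden rule, this is the time scale on which a spin coupled to a continuum is expected to decay. We show that the renormalized RWA survives on this scale whenever the spectral measure of $f$ has no atoms, and that a single nonresonant atom destroys it. For bounded spectral densities satisfying an infrared condition, the error is $O(\alpha^{-1}+|t|\alpha^{-2})$ (Theorem~\ref{thm:long} and Corollary~\ref{cor:dichotomy}).

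\subsection{Context and related work}

Estimating the RWA by an integration by parts goes back to \cite{BFGY}. Upper and lower bounds of order $\alpha^{-1}$ for the Rabi model were found in \cite{BFHL}; see also \cite[Appendix B]{Lnotes}. Several spins were treated in \cite{RBL}, and higher-order corrections in \cite{BHLR}. These RWA bounds concern a single mode. For structured fields, the rate $\alpha^{-1}$ was known after smoothing the error with $(H_0+1)^{-3/2}$ \cite[Corollary 3.20]{BLP}.

The Hamiltonians with singular form factors were constructed in \cite{DM,L22,HLV,ALLV}. The condition $g\in L^2$ is the limit of self-energy renormalization \cite{DM,HLV}; beyond it, a change of representation is used in \cite{FHV}. From \cite{ALLV} we borrow the completion of the square and the nonunitary dressing $1-\sigma_-\ad(g)$.

The displacement by $f/(\omega+\omega_0)$, which brings $H$ to rotating-wave form at first order, is used in the physics literature by Zheng and coauthors \cite{ZZ}. Ordered products of spin--mode rotations are familiar as discrete quantum stochastic evolutions \cite{AP}, where the order is that of time. Here they are ordered by frequency. On the scale $t\sim\alpha$, the weak coupling limit \cite{Davies,AFL,DDR} describes the dynamics under decay or regularity assumptions on the field correlations. Our comparison on that scale does not require such a limit to exist.

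\subsection{Outline}

Section~\ref{sec:general} contains a comparison lemma and the ordered dressing, whose estimates are uniform in the number of modes. Section~\ref{sec:rwa} defines the models and proves the upper bound, the long-time bound and the lower bounds, in this order. Section~\ref{sec:discussion} discusses their scope.

\section{State-dependent bounds: intertwiners and ordered dressing}\label{sec:general}

Let $\sps=L^2_\mu(X)$ with $\mu$ $\sigma$-finite, let $\mathcal F$ be the Bose--Fock space over $\sps$, and let $\HH=\mathbb C^2\otimes\mathcal F$. We write $\sigma_+=|{\uparrow}\rangle\langle{\downarrow}|=\sigma_-^*$, $\sigma_x=\sigma_++\sigma_-$ and $\sigma_z=2K-1$. Let $N=\dG(1)$, $\NN=N+K$ and $\HH_n=\ker(\NN-n)$. A vector is \emph{finite} if it lies in a finite sum of the spaces $\HH_n$. The space $\HH_0$ is spanned by $\Omega$, the vacuum with spin down.

For $p\in\sps$ the operators
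\[
V(p)=\sigma_+a(p)+\sigma_-\ad(p),\qquad T(p)=\sigma_+a(p)-\sigma_-\ad(p)
\]
preserve $\HH_n$ and have norm at most $\sqrt n\|p\|$ there. The first is symmetric and the second is antisymmetric. If $e_1,\dots,e_m$ are orthonormal and $a_j=a(e_j)$, then for $\Psi\in\HH_n$ and $\Psi_j\in\HH_{n-1}$,
\begin{equation}\label{eq:bessel}
\sum_j\|a_j\Psi\|^2\le n\|\Psi\|^2,\qquad \Big\|\sum_j\ad_j\Psi_j\Big\|^2\le n\sum_j\|\Psi_j\|^2 .
\end{equation}
The second inequality is the dual of the first.

We compare evolutions through the following version of the integration by parts in \cite{BFGY,BFHL}.

\begin{lemma}\label{lem:compare}
Let $A,B$ be self-adjoint, let $\MM$ be a closed subspace reducing $B$, and let $Y,R\colon\MM\to\HH$ be bounded. Suppose that $Y$ maps $\MM\cap\Dom B$ into $\Dom A$, and that $AY-YB=R$ on $\MM\cap\Dom B$. Then, for $\Phi\in\MM$ and $\Phi_s=\e^{-\ii sB}\Phi$,
\begin{equation}\label{eq:duhamel}
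\e^{-\ii tA}Y\Phi-Y\Phi_t=-\ii\int_0^t\e^{-\ii(t-s)A}R\Phi_s\,\dd s .
\end{equation}
In particular,
\begin{equation}\label{eq:compare}
\|(\e^{-\ii tA}-\e^{-\ii tB})\Phi\|\le 2\sup_s\|(Y-1)\Phi_s\|+|t|\sup_s\|R\Phi_s\| .
\end{equation}
\end{lemma}

\begin{proof}
For $\Phi\in\MM\cap\Dom B$, differentiate $s\mapsto\e^{-\ii(t-s)A}Y\Phi_s$. The general case follows by density.
\end{proof}

The next lemma describes one rotation. Its error terms are controlled by $\|a\Psi\|$, with no contribution from the vacuum of the mode.

\begin{lemma}\label{lem:single}
Let $e\in\sps$ be a unit vector, $a=a(e)$, and let $\Pi$ be the projection onto $\ker a$. Let $0\le\theta\le\frac12$ and $J=\e^{\theta T(e)}$. Then
\begin{equation}\label{eq:onvacuum}
(J-1)\Pi=\big[(\cos\theta-1)K-\sin\theta\,\sigma_-\ad\big]\Pi ,
\end{equation}
and for finite $\Psi$,
\begin{align}
\|(J-1)(1-\Pi)\Psi\|&\le\sqrt2\,\theta\|a\Psi\|,\label{eq:s1}\\
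\|(J^*\sigma_-J-\cos\theta\,\sigma_-)\Psi\|&\le\tfrac32\theta\|a\Psi\|,\label{eq:s2}\\
\|(J^*(a+\tan\theta\,\sigma_-)J-a)\Psi\|&\le\theta^2\|a\Psi\|.\label{eq:s3}
\end{align}
\end{lemma}

\begin{proof}
If $\psi\in\mathcal F$ and $a\psi=0$, then $T(e)$ annihilates ${\downarrow}\otimes\psi$. It sends ${\uparrow}\otimes\psi$ to $-{\downarrow}\otimes\ad\psi$, and ${\downarrow}\otimes\ad\psi$ to ${\uparrow}\otimes\psi$. This proves \eqref{eq:onvacuum}. It follows that
\[
\sigma_-J\Pi=\cos\theta\,\sigma_-\Pi,\qquad aJ\Pi=-\sin\theta\,\sigma_-\Pi,\qquad J^*\sigma_-\Pi=\sigma_-\Pi .
\]
Hence the operators in \eqref{eq:s1}--\eqref{eq:s3} vanish on $\ker a$. We may therefore assume $\Pi\Psi=0$, so that $\|\Psi\|\le\|a\Psi\|$. Then \eqref{eq:s1} follows from $T(e)^*T(e)=\ad a+K$.

Let $\hat a(s)=\e^{-sT(e)}a\,\e^{sT(e)}$ and $\hat\sigma(s)=\e^{-sT(e)}\sigma_-\e^{sT(e)}$. Since $[a,T(e)]=-\sigma_-$ and $[\sigma_-,T(e)]=-\sigma_za$, we have $\hat a'=-\hat\sigma$ and, for $s\ge0$,
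\[
\|\hat\sigma'(s)\Psi\|=\|\hat a(s)\Psi\|\le\|a\Psi\|+s\|\Psi\|\le(1+s)\|a\Psi\| .
\]
Thus the left-hand side of \eqref{eq:s2} is at most $(\theta+\theta^2/2+1-\cos\theta)\|a\Psi\|\le\frac32\theta\|a\Psi\|$. Finally,
\[
\hat a(\theta)+\tan\theta\,\hat\sigma(\theta)-a=\int_0^\theta[\hat\sigma(\theta)-\hat\sigma(s)]\,\dd s+(\tan\theta-\theta)\hat\sigma(\theta).
\]
Applied to $\Psi$, the two terms are bounded by $\frac34\theta^2\|a\Psi\|$ and $\frac14\theta^2\|a\Psi\|$, respectively.
\end{proof}

\begin{definition}\label{def:J}
Let $e_1,\dots,e_m\in\sps$ be orthonormal, and let $u_1,\dots,u_m>0$ satisfy $\|u\|^2:=\sum_ju_j^2\le\frac14$. Put $a_j=a(e_j)$ and $b_j=a_j+u_j\sigma_-$. Define angles $\theta_j\in(0,\pi/2)$ by the backward recursion
\[
z_m=1,\qquad\tan\theta_j=z_ju_j,\qquad z_{j-1}=z_j\cos\theta_j .
\]
The \emph{ordered dressing} is the unitary operator $J=J_m\cdots J_1$, where $J_j=\e^{\theta_jT(e_j)}$.
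\end{definition}

Note that $0<z_j\le1$, so $\theta_j\le u_j\le\frac12$. Note also that $J_j$ commutes with $\NN$ and with $a_i$ for $i\ne j$. The angles are chosen so that $b_j$ is transformed into $a_j$ up to an error involving only the modes $i\ge j$.

\begin{proposition}\label{prop:J}
For $\Psi\in\HH_n$ one has $\|(J-1)\Psi\|\le3\|u\|\sqrt n\,\|\Psi\|$. Moreover, $r_j:=J^*b_jJ-a_j$ satisfies
\begin{equation}\label{eq:rj}
\|r_j\Psi\|\le\tfrac32\,u_j\sum_{i\ge j}u_i\|a_i\Psi\| .
\end{equation}
\end{proposition}

\begin{proof}
Write $J=J_{>j}J_jJ_{<j}$, and let $\Pi_j$ be the projection onto $\ker a_j$. We have $J=1$ on $\HH_0$, so let $n\ge1$. In the sum $J-1=\sum_j(J_j-1)J_{<j}$, insert $(1-\Pi_j)+\Pi_j$ after the factor $J_j-1$. By \eqref{eq:s1} and \eqref{eq:bessel}, the terms with $1-\Pi_j$ contribute at most
\[
\sqrt2\sum_ju_j\|a_j\Psi\|\le\sqrt{2n}\,\|u\|\|\Psi\| .
\]
The other terms are given by \eqref{eq:onvacuum}. Their cosine parts contribute at most $\frac12\|u\|^2\|\Psi\|$. Their sine parts contribute at most $\sqrt n\|u\|\|\Psi\|$, by the second inequality in \eqref{eq:bessel}. The first claim follows since $\sqrt2+\frac14+1<3$.

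Next put $D_j=J_{>j}^*\sigma_-J_{>j}-z_j\sigma_-$. Then $D_m=0$ and
\[
D_{j-1}=J_j^*D_jJ_j+z_j\big(J_j^*\sigma_-J_j-\cos\theta_j\,\sigma_-\big).
\]
Since $J_j$ commutes with $a_i$ for $i>j$, downward induction with \eqref{eq:s2} gives
\[
\|D_j\Psi\|\le\tfrac32\sum_{i>j}u_i\|a_i\Psi\| .
\]
Using $z_ju_j=\tan\theta_j$, we find
\[
r_j=J_{<j}^*\Big[J_j^*(a_j+\tan\theta_j\,\sigma_-)J_j-a_j+u_jJ_j^*D_jJ_j\Big]J_{<j}.
\]
Now \eqref{eq:rj} follows from \eqref{eq:s3}, because $J_{<j}$ commutes with $a_i$ for all $i\ge j$.
\end{proof}

\begin{theorem}\label{thm:dressing}
In the setting of Definition~\ref{def:J}, let $G_j=\sum_{i\ge j}u_i^2$. Let $\delta_j\ge0$ and $v_1\le\dots\le v_m$ satisfy $\delta_jG_j\le v_j$. Then the operator
\[
R_J=J^*\Big(\sum_j\delta_jb_j^*b_j\Big)J-\sum_j\delta_j\ad_ja_j
\]
satisfies, for $\Psi\in\HH_n$,
\[
\|R_J\Psi\|\le\tfrac{17}2\sqrt n\,\Big(\sum_jv_j^2\|a_j\Psi\|^2\Big)^{1/2}.
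\]
\end{theorem}

\begin{proof}
Define $(\mathcal Ax)_j=u_jG_j^{-1}\sum_{i\ge j}u_ix_i$ for $x\in\mathbb R^m$. The weighted Hardy inequality \cite[Theorem 332]{HLP} states that, for $p_j>0$ and $y_j\ge0$,
\[
\sum_jp_j\Big(\frac{p_1y_1+\dots+p_jy_j}{p_1+\dots+p_j}\Big)^2\le4\sum_jp_jy_j^2 .
\]
Taking $p_j=u_j^2$ and $y_j=|x_j|/u_j$, in reversed order, shows that $\|\mathcal A\|\le2$ on $\ell^2$.

Let $\Psi'\in\HH_n$, and put $x_j=\|a_j\Psi\|$ and $x_j'=\|a_j\Psi'\|$. We have $R_J=\sum_j\delta_j(\ad_jr_j+r_j^*a_j+r_j^*r_j)$, and \eqref{eq:rj} reads $\|r_j\Psi\|\le\frac32G_j(\mathcal Ax)_j$. Therefore
\[
|\langle\Psi',R_J\Psi\rangle|\le\sum_jv_j\Big[\tfrac32x'_j(\mathcal Ax)_j+\tfrac32x_j(\mathcal Ax')_j+\tfrac94G_j(\mathcal Ax)_j(\mathcal Ax')_j\Big].
\]
Since $v$ is nondecreasing, $v_j(\mathcal Ax)_j\le(\mathcal A(vx))_j$. As $G_j\le\frac14$, the sum is at most $(3+3+\frac94)\|x'\|\|vx\|$. Finally, $\|x'\|\le\sqrt n\|\Psi'\|$ by \eqref{eq:bessel}, and $R_J$ preserves $\HH_n$.
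\end{proof}

\section{Application: the rotating-wave approximation}\label{sec:rwa}

\subsection{Spin--boson models and their renormalization}

The following assumption is in force from now on. It allows massless fields when $\omega_0>0$.

\begin{hypothesis}\label{hyp:omega}
The function $\omega\ge0$ is measurable, $\omega_0\ge0$, and $\nu=\omega+\omega_0$ is bounded below by a positive constant.
\end{hypothesis}

Except in Proposition~\ref{prop:necessary}, we also assume the following.

\begin{hypothesis}\label{hyp:f}
The form factor satisfies $g=f/\nu\in\sps$.
\end{hypothesis}

Let $\DD$ be the space of finite vectors in $\Dom H_0$, and let $\phi(p)=a(p)+\ad(p)$. For $p\in\sps$, the operator $\dG(\omega)+\sigma_x\phi(p)$ is essentially self-adjoint on $\DD$. Indeed, the $n$-boson components of a deficiency vector obey
\[
\sum_{l\le n}\|\Psi^{(l)}\|^2\le\sqrt{n+1}\,\|p\|\,\|\Psi^{(n)}\|\,\|\Psi^{(n+1)}\| ,
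\]
which forces $\Psi=0$ because $\sum_n(n+1)^{-1/2}=\infty$. So for $f\in\sps$, the expressions \eqref{eq:models} define self-adjoint operators $H(f)$ and $H_\RWA(f)$ with core $\DD$.

In general, let $f_\Lambda=f1_{\{\nu\le\Lambda\}}$ and $\beta_\Lambda=\int|f_\Lambda|^2/\nu\,\dd\mu$, and set
\begin{equation}\label{eq:cutoff}
H^\ren_\Lambda=H(f_\Lambda)+\beta_\Lambda/\alpha,\qquad H^\ren_{\RWA,\Lambda}=H_\RWA(f_\Lambda)+\beta_\Lambda K/\alpha .
\end{equation}
Up to a common constant, the counterterms lower the level ${\downarrow}$ of the rotating-wave model by $\beta_\Lambda/\alpha$. This is the Bloch--Siegert shift \cite{BS} of that level in the vacuum. Each operator in \eqref{eq:cutoff} is $\alpha$ times the corresponding operator with parameters $(1,f/\alpha)$ in place of $(\alpha,f)$. We use this scaling to set $\alpha=1$ in several proofs.

The next result is known under an additional infrared assumption \cite{HLV,ALLV}. We include a proof, which also supplies a formula needed later. Put
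\[
P=a(g)-\ad(g),\qquad W=\e^{\sigma_xP},\qquad \tilde f=2\omega_0g,\qquad \tilde H=H_0+V(\tilde f).
\]

\begin{proposition}\label{prop:exist}
As $\Lambda\to\infty$, the operators \eqref{eq:cutoff} converge in the strong resolvent sense to self-adjoint operators $H^\ren$ and $H^\ren_\RWA$. For $\alpha=1$, the operator $H^\ren$ depends continuously on $g\in\sps$ in the same sense, $W\DD\subset\Dom H^\ren$, and on $\DD$,
\begin{equation}\label{eq:weyl}
W^*H^\ren W=\tilde H+R_W,\qquad R_W=\tfrac{\omega_0}2\sigma_z\big(\e^{2\sigma_xP}-1-2\sigma_xP\big)-\omega_0\|g\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\alpha=1$, and suppose first that $f=f_\Lambda$. On each eigenspace of $\sigma_x$, $W$ is a Weyl operator that shifts $a_k$ to $a_k-\sigma_xg(k)$. Since $f-\omega g=\omega_0g$ and $\langle g,\omega g\rangle=\beta-\omega_0\|g\|^2$, we get on $\DD$
\begin{equation}\label{eq:weyl2}
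W^*H^\ren W=\dG(\omega)+\omega_0\big(\sigma_x\phi(g)-\|g\|^2+W^*KW\big).
\end{equation}
For every $g\in\sps$ the right-hand side is essentially self-adjoint on $\DD$. Its action on $\DD$ is strongly continuous in $g$, and so is $W$. Convergence on a common core implies strong resolvent convergence \cite[Theorem VIII.25]{RS}. This proves the claims on convergence and continuity, and extends \eqref{eq:weyl2} to all $g\in\sps$. To obtain \eqref{eq:weyl}, use
\[
W^*KW=K+\tfrac12\sigma_z(\e^{2\sigma_xP}-1),\qquad\sigma_x\phi(g)+\sigma_z\sigma_xP=2V(g).
\]

For the rotating-wave model it suffices to work in one sector $\HH_n$. For $f=f_\Lambda$ we have $H^\ren_\RWA=Q+\omega_0(K-N)$. The last term is bounded on $\HH_n$, and $Q$ has the quadratic form
\[
q(\Psi)=\int\nu\,\|(a_k+g(k)\sigma_-)\Psi\|^2\,\dd\mu(k)
\]
on the form domain $\HH_n^+$ of $\dG(\nu)$. The operator $L_g=1-\sigma_-\ad(g)$ is bounded on $\HH_n$, with inverse $L_{-g}$, and both preserve $\HH_n^+$. Since $(a_k+g(k)\sigma_-)L_g=L_ga_k$,
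\[
q(L_g\Psi)+\|L_g\Psi\|^2=\int\nu\,\|L_ga_k\Psi\|^2\,\dd\mu(k)+\|L_g\Psi\|^2 .
\]
For every $g\in\sps$, the right-hand side is a bounded coercive form on $\HH_n^+$. It defines an isomorphism $A_g$ from $\HH_n^+$ onto its dual, which is norm continuous in $g$. Hence $(Q+1)^{-1}=L_gA_g^{-1}L_g^*$ converges in norm as the cutoff is removed. The limit is self-adjoint and injective, so it is the resolvent of a self-adjoint operator.
\end{proof}

If $\beta<\infty$, the counterterms converge, and the operators without counterterms tend to
\begin{equation}\label{eq:bare}
H=H^\ren-\beta/\alpha,\qquad H_\RWA=H^\ren_\RWA-\beta K/\alpha .
\end{equation}
For $f\in\sps$ these are the operators defined above. For $\omega^{-1/2}f\in\sps$ they are the form sums of \cite{L22,BLP}, since the cutoff interactions then converge in the norm of $H_0$-bounded forms. We denote the four unitary groups by $U^\ren$, $U^\ren_\RWA$, $U$ and $U_\RWA$. They are the strong limits of their cutoff versions.

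\subsection{Bounding the error of the RWA}

The dependence on the state is expressed through the nondecreasing weight
\begin{equation}\label{eq:w}
w(x)=\sup_{0\le y\le x}\;y\int_{\{\nu\ge y\}}|g|^2\,\dd\mu,\qquad\EE=\dG\big(w(\nu)^2\big).
\end{equation}
Directly from the definition, $w(x)\le\min\{\beta,x\|g\|^2\}$ and $w(\omega_0)=\omega_0\|g\|^2$.

We compare both models with a third one in which the high frequencies are decoupled. Fix $\kappa\ge3\omega_0$. The subscripts $<$ and $>$ denote multiplication by the indicators of $\{\omega\le\kappa\}$ and $\{\omega>\kappa\}$. With $\delta=\omega-\omega_0$, put
\begin{equation}\label{eq:split}
u=\frac{f_>}\delta,\qquad h=-g_<+\frac{2\omega_0g_>}\delta,\qquad c=\int\nu|g_<|^2\,\dd\mu-2\omega_0\int\frac\nu\delta|g_>|^2\,\dd\mu .
\end{equation}
On $\{\omega>\kappa\}$ we have $\delta>2\omega_0$ and $\nu\le2\delta$. Hence $|u|\le2|g_>|$ and $|h|\le|g|$. Moreover $\delta h=\tilde f-f_<$, so $T(h)$ preserves $\DD$ and
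\begin{equation}\label{eq:comm}
[H_0,T(h)]=-V(\tilde f-f_<).
\end{equation}
If $f=f_\Lambda$, then $\beta=c+\beta_>$, where $\beta_>=\int\delta|u|^2\,\dd\mu$.

In the next two propositions we take
\[
\alpha=1,\qquad f=f_\Lambda,\qquad\kappa=3\omega_0,\qquad\gamma:=\|g\|\le\tfrac14,\qquad H_<=H_0+V(f_<).
\]
Then $\|f_<\|\le4\omega_0\|g_<\|$ and $|c|\le4\omega_0\gamma^2$. The vector $\Phi$ is finite, and Lemma~\ref{lem:compare} is used with $\MM$ a finite sum of sectors.

\begin{proposition}\label{prop:full}
One has
\[
\|[U^\ren(t)-\e^{-\ii tH_<}]\Phi\|\le6\gamma\|(\NN+1)^{1/2}\Phi\|+12\omega_0\gamma^2|t|\,\|(\NN+1)\Phi\| .
\]
\end{proposition}

\begin{proof}
For finite $\Psi$ we have $\|(W-1)\Psi\|\le\|P\Psi\|\le2\gamma\|(\NN+1)^{1/2}\Psi\|$. Also,
\begin{equation}\label{eq:P2}
P^2=a(g)^2+\ad(g)^2-\big(2\ad(g)a(g)+\|g\|^2\big)
\end{equation}
gives $\|P^2\Psi\|\le(1+\frac32+2)\gamma^2\|(\NN+1)\Psi\|$. Since $|\e^{\ii x}-1-\ii x|\le x^2/2$,
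\[
\|R_W\Psi\|\le\omega_0\|P^2\Psi\|+\omega_0\gamma^2\|\Psi\|\le6\omega_0\gamma^2\|(\NN+1)\Psi\| .
\]
The operator $\tilde H$ conserves $\NN$. So \eqref{eq:weyl} and Lemma~\ref{lem:compare} with $Y=W$ give
\[
\|[U^\ren(t)-\e^{-\ii t\tilde H}]\Phi\|\le4\gamma\|(\NN+1)^{1/2}\Phi\|+6\omega_0\gamma^2|t|\,\|(\NN+1)\Phi\| .
\]
Next take $Y=1+T(h)$. By \eqref{eq:comm},
\begin{equation}\label{eq:step2}
\tilde HY-YH_<=V(\tilde f)T(h)-T(h)V(f_<),
\end{equation}
which has norm at most $6\omega_0\gamma^2n$ on $\HH_n$. Hence
\[
\|[\e^{-\ii t\tilde H}-\e^{-\ii tH_<}]\Phi\|\le2\gamma\|\NN^{1/2}\Phi\|+6\omega_0\gamma^2|t|\,\|\NN\Phi\| .
\]
Adding the two estimates completes the proof.
\end{proof}

\begin{proposition}\label{prop:rwa}
One has
\[
\|[U^\ren_\RWA(t)-\e^{-\ii tH_<}]\Phi\|\le12\gamma\|\NN^{1/2}\Phi\|+|t|\Big(28\omega_0\gamma^2\|\NN\Phi\|+17\|(\NN\EE)^{1/2}\Phi\|\Big).
\]
\end{proposition}

\begin{proof}
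Fix $\varepsilon>0$. Among the sets $\{d<\delta\le d+\varepsilon\}$ with $d\in2\omega_0+\varepsilon\mathbb N_0$, only finitely many carry a nonzero part of $u$. Call them $X_1,\dots,X_m$, with left endpoints $\delta_1<\dots<\delta_m$. Put $u_j=\|u1_{X_j}\|$ and $e_j=u1_{X_j}/u_j$. Since $\|u\|\le2\gamma\le\frac12$, Definition~\ref{def:J} provides a dressing $J$. (If $u=0$, take $J=1$.)

Let $\delta^\varepsilon$ equal $\delta_j$ on $X_j$ and $\delta$ elsewhere. Then each $e_j$ is an eigenvector of $\delta^\varepsilon$, so
\[
H'=\omega_0\NN+\dG(\delta^\varepsilon)-\sum_j\delta_j\ad_ja_j
\]
commutes with $J$. It differs from $H_0=\omega_0\NN+\dG(\delta)$ by an operator bounded on each sector. In particular, $J$ preserves $\DD$.

Write $O(\varepsilon)$ for operators of norm at most $C_n\varepsilon$ on $\HH_n$. Since $f_>=\delta u$ and $b_j^*b_j=\ad_ja_j+u_jV(e_j)+u_j^2K$,
\[
H_0+V(f_>)+\beta_>K=H'+\sum_j\delta_jb_j^*b_j+O(\varepsilon).
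\]
Adding $V(f_<)+cK$ and conjugating, we obtain
\begin{equation}\label{eq:conj}
J^*H^\ren_\RWA J-H_<=R_J+\big(J^*V(f_<)J-V(f_<)\big)+cJ^*KJ+O(\varepsilon).
\end{equation}
By Proposition~\ref{prop:J}, $\|J-1\|\le6\|g_>\|\sqrt n$ on $\HH_n$. So the second term on the right has norm at most
\[
48\omega_0\|g_<\|\|g_>\|\,n\le24\omega_0\gamma^2n
\]
there. The third term vanishes on $\HH_0$, so its norm on $\HH_n$ is at most $4\omega_0\gamma^2n$.

To estimate $R_J$, let $\nu_j=\delta_j+2\omega_0$. On the set $\{\delta>\delta_j\}=\{\nu>\nu_j\}$ we have $\nu/\delta\le2$ and $\delta_j\nu/\delta\le\nu_j$. Thus
\[
\delta_jG_j=\int_{\{\nu>\nu_j\}}\delta_j\frac{\nu^2}{\delta^2}|g|^2\,\dd\mu\le2w(\nu_j)=:v_j .
\]
Let $\EE_>=\dG(w(\nu)^21_{\{\omega>\kappa\}})\le\EE$. Since $w(\nu_j)\le w(\nu)$ on $X_j$, we have $\sum_jv_j^2\ad_ja_j\le4\EE_>$. Theorem~\ref{thm:dressing} now gives
\[
\|R_J\Psi\|\le17\|(\NN\EE_>)^{1/2}\Psi\| .
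\]
All terms in \eqref{eq:conj} conserve $\NN$, and $H_<$ conserves both $\NN$ and $\EE_>$. Apply Lemma~\ref{lem:compare} with $Y=J$, and let $\varepsilon\to0$ in the resulting inequality.
\end{proof}

\begin{theorem}\label{thm:main}
Assume Hypotheses~\ref{hyp:omega} and~\ref{hyp:f}, and let $\alpha>0$ and $t\in\mathbb R$.
\begin{enumerate}
\item[(i)] For all $\Phi\in\Dom\NN\cap\Dom(\NN\EE)^{1/2}$,
\begin{align*}
\big\|[U^\ren(t)-U^\ren_\RWA(t)]\Phi\big\|\le{}&\frac{18\|g\|}\alpha\big\|(\NN+1)^{1/2}\Phi\big\|\\
&+\frac{|t|}\alpha\Big(40\,\omega_0\|g\|^2\big\|(\NN+1)\Phi\big\|+17\big\|(\NN\EE)^{1/2}\Phi\big\|\Big).
\end{align*}
\item[(ii)] If $\beta<\infty$, then \eqref{eq:intro} holds for all $\Phi\in\Dom\NN$.
\end{enumerate}
\end{theorem}

\begin{proof}
The scaling $f\mapsto f/\alpha$, $t\mapsto\alpha t$ divides $g$ by $\alpha$ and $w$ by $\alpha^2$. So we may take $\alpha=1$. If $\|g\|>\frac14$, the bound in (i) exceeds $2\|\Phi\|$ and there is nothing to prove.

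Otherwise, add Propositions~\ref{prop:full} and~\ref{prop:rwa} for $f_\Lambda$ and finite $\Phi$. The cutoff can only decrease $\|g\|$ and $w$. Letting $\Lambda\to\infty$, and then approximating $\Phi$ by its truncations in $\NN$, gives (i).

If $\beta<\infty$, then $\omega_0\|g\|^2\le\beta$ and $\EE\le\beta^2\NN$. Moreover, \eqref{eq:bare} gives
\[
H+\beta=H^\ren,\qquad H_\RWA+\beta=H^\ren_\RWA+\beta(1-K).
\]
Removing the counterterms therefore adds at most $\beta|t|\|\Phi\|$ to the error. This proves (ii), with $58=40+17+1$.
\end{proof}

\begin{corollary}\label{cor:all}
For every $\Phi\in\HH$, the error $\|[U^\ren(t)-U^\ren_\RWA(t)]\Phi\|$ tends to zero as $\alpha\to\infty$, uniformly for $|t|\le t_\alpha$, whenever $t_\alpha=o(\alpha)$. If $\omega\ge m>0$ and $\Phi\in\Dom(H_0+1)^{3/2}$, the error is at most $C\alpha^{-1}(1+|t|)\|(H_0+1)^{3/2}\Phi\|$, with $C$ depending only on $m$, $\omega_0$ and $\|g\|$.
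\end{corollary}

\begin{proof}
The first claim follows by density. For the second, use $N\le H_0/m$ and $\EE\le\|g\|^4\dG(\nu)^2$.
\end{proof}

\begin{example}
Take the flat coupling $f=1$ on $X=[0,\infty)$, with Lebesgue measure, $\omega(k)=k$ and $\omega_0>0$. Here $\beta=\infty$, so renormalization is needed. However, $\|g\|^2=1/\omega_0$ and $w\le1$. The time-dependent term in Theorem~\ref{thm:main}(i) is thus at most $57|t|\alpha^{-1}\|(\NN+1)\Phi\|$, again with no condition on the energy.
\end{example}

\subsection{Long times}

To go beyond $t=o(\alpha)$ we need the second-order terms explicitly. Put
\[
\lambda=1/\alpha\le1,\qquad\tau=\alpha t,\qquad H_1=\lambda H^\ren,\qquad H_2=\lambda H^\ren_\RWA .
\]
Thus $H_1$ and $H_2$ are the renormalized operators with parameters $(1,\lambda f)$.

Fix $n$ and $\kappa\ge3\omega_0$. Let $\MM_{n,\kappa}$ consist of the vectors of $\HH_n$ all of whose bosons satisfy $\omega\le\kappa$. These spaces span a dense subspace $\DD_{\mathrm b}$ of $\HH$. The operators $H_0$ and
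\[
B=H_0+\lambda V(f_<)+\lambda^2cK
\]
are reduced by $\MM_{n,\kappa}$ and are bounded on it. From now on, constants may depend on $n,\kappa,\omega,\omega_0$ and $f$, but not on $\lambda$ or $\tau$. With the notation \eqref{eq:split}, define
\begin{align*}
Y_1&=\e^{\lambda\sigma_xP}\big(1+\lambda T(h)\big),\qquad Y_2=1-\lambda\sigma_-\ad(u),\\
Z_1&=\omega_0\sigma_z\big(a(g)^2+\ad(g)^2-2\ad(g)a(g)\big)-K\big(\ad(h)a(\tilde f)+\ad(f_<)a(h)\big)\\
&\quad+(1-K)\big(\ad(\tilde f)a(h)+\ad(h)a(f_<)\big),\\
Z_2&=-\sigma_z\ad(u)a(f_<).
\end{align*}

\begin{lemma}\label{lem:second}
For $j=1,2$ one has $Y_j\DD\subset\Dom H_j$. If $\Psi\in\DD$ has at most $n+2$ excitations, then
\begin{equation}\label{eq:first}
\|(Y_j-1)\Psi\|\le C\lambda\|\Psi\|,\qquad\|(H_jY_j-Y_jH_0)\Psi\|\le C\lambda\big(\|\Psi\|+\|H_0\Psi\|\big).
\end{equation}
If $\Psi\in\MM_{n,\kappa}$, then
\begin{equation}\label{eq:second}
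\|(H_jY_j-Y_jB-\lambda^2Z_j)\Psi\|\le C\lambda^3\|\Psi\| .
\end{equation}
\end{lemma}

\begin{proof}
The first bound in \eqref{eq:first} is immediate. For $j=1$, use \eqref{eq:weyl} and \eqref{eq:comm} with $\lambda f$ in place of $f$, and expand $R_W$ to second order. On vectors of $\DD$ with at most $n+2$ excitations this gives
\[
H_1Y_1-Y_1B=\lambda^2\Big[V(\tilde f)T(h)-T(h)V(f_<)+\omega_0(\sigma_zP^2-\|g\|^2)-cK\Big]+O(\lambda^3).
\]
By normal ordering and \eqref{eq:P2}, the bracket equals
\[
Z_1-\big(\langle\tilde f,h\rangle+\langle h,f_<\rangle+2\omega_0\|g\|^2+c\big)K .
\]
The coefficient of $K$ vanishes, because
\[
\langle\tilde f,h\rangle+\langle h,f_<\rangle+2\omega_0\|g\|^2=-\int\nu|g_<|^2\,\dd\mu+2\omega_0\int\Big(\frac{2\omega_0}\delta+1\Big)|g_>|^2\,\dd\mu=-c .
\]
This proves \eqref{eq:second}. The second bound in \eqref{eq:first} follows since $B-H_0=O(\lambda)$.

For $j=2$, let first $f=f_\Lambda$. Using $\sigma_-^2=K\sigma_-=0$ and $\langle f_>,u\rangle=\beta_>$, we get on $\DD$
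\[
\big(H_0+\lambda V(f_>)+\lambda^2\beta_>K\big)Y_2=Y_2H_0+\lambda\sigma_+Y_2\,a(f_>).
\]
Commuting $\lambda V(f_<)+\lambda^2cK$ through $Y_2$ then gives
\begin{equation}\label{eq:exact}
H_2Y_2-Y_2B=\lambda\sigma_+Y_2\,a(f_>)+\lambda^2Z_2+\lambda^3c\,\sigma_-\ad(u).
\end{equation}
By Cauchy--Schwarz, $\|a(\nu p)\Psi\|\le\|p\|\|\dG(\nu)\Psi\|$ for $p\in\sps$. Hence, for $\Psi\in\DD$, both $Y_2\Psi$ and $H_2Y_2\Psi$ converge as the cutoff is removed. By strong resolvent convergence, the limit of $Y_2\Psi$ lies in $\Dom H_2$, and \eqref{eq:exact} holds without cutoff. It implies \eqref{eq:first}. It also implies \eqref{eq:second}, since $a(f_>)$ vanishes on $\MM_{n,\kappa}$.
\end{proof}

Let $\rho(I)=\int_{\{\omega\in I\}}|g|^2\,\dd\mu$ be the spectral measure of $g$.

\begin{theorem}\label{thm:long}
Assume Hypotheses~\ref{hyp:omega} and~\ref{hyp:f}.
\begin{enumerate}
\item[(i)] If $\rho$ has no atoms, then for all $\Phi\in\HH$ and $t_0>0$,
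\[
\lim_{\alpha\to\infty}\;\sup_{|t|\le t_0\alpha}\big\|[U^\ren(t)-U^\ren_\RWA(t)]\Phi\big\|=0 .
\]
\item[(ii)] If $\rho$ has a bounded density and $\omega^{-1/2}g\in\sps$, then for each $\Phi\in\DD_{\mathrm b}$ there is a constant $C_\Phi$ such that, for all $\alpha\ge1$ and $t\in\mathbb R$,
\[
\big\|[U^\ren(t)-U^\ren_\RWA(t)]\Phi\big\|\le C_\Phi\Big(\frac1\alpha+\frac{|t|}{\alpha^2}\Big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By linearity, and by density for (i), it suffices to consider a unit vector $\Phi\in\MM_{n,\kappa}$. We compare each $H_j$ with $B$. For $S>0$ define operators on $\MM_{n,\kappa}$ by
\[
Z(s)=\e^{\ii sH_0}Z_j\e^{-\ii sH_0},\qquad\bar Z=\frac1S\int_0^SZ(s)\,\dd s,\qquad\Xi=\ii\int_0^S\Big(1-\frac sS\Big)Z(s)\,\dd s .
\]
Differentiating $\e^{\ii rH_0}\Xi\,\e^{-\ii rH_0}$ at $r=0$ shows that $\Xi$ maps $\MM_{n,\kappa}$ into $\DD$, and that
\[
H_0\Xi-\Xi H_0=\bar Z-Z_j .
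\]
In particular, $\|H_0\Xi\|\le C(1+\|\Xi\|)$. For $Y=Y_j(1+\lambda^2\Xi)$, Lemma~\ref{lem:second} yields on $\MM_{n,\kappa}$
\begin{align*}
H_jY-YB&=(H_jY_j-Y_jB)+\lambda^2(H_jY_j-Y_jH_0)\Xi+\lambda^2Y_j(\bar Z-Z_j)+\lambda^2Y_j\Xi(H_0-B)\\
&=\lambda^2\bar Z+O\big(\lambda^3(1+\|\Xi\|)\big),
\end{align*}
with constants independent of $S$. By Lemma~\ref{lem:compare},
\begin{equation}\label{eq:averaged}
\|(\e^{-\ii\tau H_j}-\e^{-\ii\tau B})\Phi\|\le C\big(\lambda+|\tau|\lambda^3\big)(1+\|\Xi\|)+|\tau|\lambda^2\|\bar Z\| .
\end{equation}

It remains to estimate $\bar Z$ and $\Xi$. Each is of the form $\int\chi(s)Z(s)\,\dd s$; let $\hat\chi(x)=\int\chi(s)\e^{\ii sx}\,\dd s$. The spin coefficients in $Z_j$ commute with $H_0$. A term $\ad(p)a(q)$ of $Z_j$, where always $|p|,|q|\le C|g|$, therefore contributes at most $n$ times the norm of the one-particle operator with kernel
\begin{equation}\label{eq:kernel}
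\hat\chi\big(\omega(k)-\omega(k')\big)\,p(k)\overline{q(k')} .
\end{equation}
The terms $a(g)^2$ and $\ad(g)^2$ contribute at most a constant times the $L^2$ norm of
\begin{equation}\label{eq:pair}
\hat\chi\big(\omega(k)+\omega(k')\big)\,g(k)g(k').
\end{equation}

(i) For $\chi=S^{-1}1_{[0,S]}$ we have $|\hat\chi|\le1$, and $\hat\chi(x)\to0$ as $S\to\infty$ for $x\ne0$. The lines $x\pm y=0$ are null for $\rho\otimes\rho$. So \eqref{eq:kernel} and \eqref{eq:pair} tend to zero in $L^2$, and $\|\bar Z\|\to0$. In \eqref{eq:averaged} we have $|\tau|\le t_0\lambda^{-2}$. Let first $\lambda\to0$ and then $S\to\infty$.

(ii) Let $\chi$ be $1_{[0,S]}$ or $(1-s/S)1_{[0,S]}$. The spectral measures of $p$ and $q$ have bounded densities. Plancherel's theorem therefore gives
\[
\int_{\mathbb R}|\langle\varphi,\e^{\ii s\omega}p\rangle|^2\,\dd s\le C\|\varphi\|^2\qquad(\varphi\in\sps),
\]
and likewise for $q$. Since $|\chi|\le1$, Cauchy--Schwarz in $s$ bounds the operator \eqref{eq:kernel} uniformly in $S$. Moreover, $|\hat\chi(x+y)|\le2/(x+y)\le(xy)^{-1/2}$ for $x,y>0$. So \eqref{eq:pair} has norm at most $\|\omega^{-1/2}g\|^2$. We conclude that $\|\Xi\|\le C$ and $\|\bar Z\|\le C/S$. Taking $S=1/\lambda$ in \eqref{eq:averaged} proves the claim.
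\end{proof}

\subsection{Lower bounds}

Suppose that $\rho$ has an atom at $\omega_*$. We then write
\[
f_*=f1_{\{\omega=\omega_*\}},\qquad\beta_*=\frac{\|f_*\|^2}{\omega_*+\omega_0},\qquad\Phi_n=\frac{\ad(f_*)^n\Omega}{\sqrt{n!}\,\|f_*\|^n}.
\]
In all cases we set $\Phi_0=\Omega$.

\begin{theorem}\label{thm:lower}
Assume Hypotheses~\ref{hyp:omega} and~\ref{hyp:f}.
\begin{enumerate}
\item[(i)] For every $t>0$,
\[
\liminf_{\alpha\to\infty}\;\alpha\sup_{0\le s\le t}\big\|[U^\ren(s)-U^\ren_\RWA(s)]\Omega\big\|\ge\sqrt2\,\|g\| .
\]
If $\beta<\infty$, the same holds for $U-U_\RWA$.
\item[(ii)] Let $n=0$, or let $n\ge1$ and let $\rho$ have an atom at $\omega_*\ne\omega_0$. Then there is $C_n$ such that, for all $\alpha\ge1$ and $t\in\mathbb R$,
\[
\big\|[U^\ren(t)-U^\ren_\RWA(t)]\Phi_n\big\|\ge n\beta_*\frac{|t|}\alpha-C_n\frac{1+t^2}{\alpha^2}.
\]
If $\beta<\infty$, the same holds for $U-U_\RWA$ with $\beta+n\beta_*$ in place of $n\beta_*$. Here $n\beta_*$ means $0$ when $n=0$.
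\end{enumerate}
\end{theorem}

\begin{proof}
(i) Both rotating-wave evolutions fix $\Omega$. With $\xi=\sigma_+\ad(g)\Omega$ we have $Y_1\Omega=\Omega-\lambda\xi+O(\lambda^2)$. Since $B\Omega=0$, \eqref{eq:second} gives $H_1Y_1\Omega=O(\lambda^2)$. Hence, for fixed $\tau$,
\[
\lambda^{-1}(\e^{-\ii\tau H_1}-1)\Omega=(\e^{-\ii\tau H_1}-1)\xi+O(\lambda).
\]
By the continuity in Proposition~\ref{prop:exist}, this tends to $(\e^{-\ii\tau H_0}-1)\xi$ as $\lambda\to0$. The squared norm of the limit is $\|(\e^{-\ii\tau\nu}-1)g\|^2$, whose mean over $\tau\in[0,S]$ tends to $2\|g\|^2$ as $S\to\infty$. Taking $s=\tau/\alpha$ proves the claim. Removing the counterterm only multiplies $\e^{-\ii\tau H_1}$ by $\e^{\ii\tau\lambda^2\beta}=1+O(\lambda^2)$.

(ii) Write $\Phi=\Phi_n$, and choose $\kappa\ge3\omega_0$ so that $\Phi\in\MM_{n,\kappa}$. Let $E$ be the eigenvalue of $H_0$ on $\Phi$, and put
\[
\eta=\lambda+|\tau|\lambda^2=(1+|t|)/\alpha .
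\]
We first show that
\begin{equation}\label{eq:quasi}
\e^{-\ii\tau A}\Phi=\e^{-\ii\tau E}\Phi+O(\eta)\qquad\text{for }A=B,H_1,H_2 .
\end{equation}
For $A=B$ and $n=0$ this is clear. For $n\ge1$, the vector $V(f_<)\Phi$ is an eigenvector of $H_0$ with eigenvalue $E-\omega_*+\omega_0$. Therefore
\[
(B-E)\big(\Phi+\lambda(\omega_*-\omega_0)^{-1}V(f_<)\Phi\big)=O(\lambda^2),
\]
which gives \eqref{eq:quasi} for $B$. The cases $A=H_j$ then follow from Lemmas~\ref{lem:compare} and~\ref{lem:second}.

Now pair \eqref{eq:duhamel}, for $A=H_j$ and $Y=Y_j$, with $\Phi$. By \eqref{eq:quasi}, both
\[
\langle\Phi,\e^{-\ii\tau H_j}(Y_j-1)\Phi\rangle\qquad\text{and}\qquad\langle\Phi,(Y_j-1)\e^{-\ii\tau B}\Phi\rangle
\]
equal $\e^{-\ii\tau E}\langle\Phi,(Y_j-1)\Phi\rangle+O(\lambda\eta)$, so they cancel up to $O(\eta^2)$. Using \eqref{eq:second} and \eqref{eq:quasi} in the integral, we obtain
\[
\e^{\ii\tau E}\langle\Phi,(\e^{-\ii\tau H_j}-\e^{-\ii\tau B})\Phi\rangle=-\ii\tau\lambda^2\langle\Phi,Z_j\Phi\rangle+O(\eta^2).
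\]
We have $\langle\Phi,Z_2\Phi\rangle=0$, since $a(u)\Phi=0$. Since $K\Phi=0$ and $h=-g$ on $\{\omega\le\kappa\}$,
\[
\langle\Phi,Z_1\Phi\rangle=\langle a(h)\Phi,a(f_<)\Phi\rangle=-n\beta_* .
\]
Subtracting the cases $j=1$ and $j=2$ gives
\[
\e^{\ii\tau E}\langle\Phi,[U^\ren(t)-U^\ren_\RWA(t)]\Phi\rangle=\ii n\beta_*t/\alpha+O(\eta^2),
\]
and the first claim follows.

If $\beta<\infty$, then $U(t)=\e^{\ii t\beta/\alpha}U^\ren(t)$, which adds $\ii\beta t/\alpha+O(\eta^2)$ to the last expression. On the other hand, by Duhamel's formula and \eqref{eq:quasi},
\[
\|[U_\RWA(t)-U_\RWA^\ren(t)]\Phi\|\le\frac{\beta|t|}\alpha\sup_{|s|\le|t|}\|KU^\ren_\RWA(s)\Phi\|=O(\eta^2).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:dichotomy}
Suppose that $\rho(\{\omega_0\})=0$. Then the conclusion of Theorem~\ref{thm:long}(i) holds for all $\Phi$ and $t_0$ if and only if $\rho$ has no atoms.
\end{corollary}

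\begin{proof}
If there is an atom, take $n=1$ and $t=t_0\alpha$ in Theorem~\ref{thm:lower}(ii). The lower bound tends to $\beta_*t_0-C_1t_0^2$, which is positive for small $t_0$.
\end{proof}

Finally, Hypothesis~\ref{hyp:f} cannot be weakened.

\begin{proposition}\label{prop:necessary}
Assume Hypothesis~\ref{hyp:omega}. Suppose that $f_\Lambda\in\sps$ for all $\Lambda$, but $g\notin\sps$. Then, for all $\alpha>0$ and $t>0$,
\[
\lim_{\Lambda\to\infty}\;\inf_{0\le s\le t}\big|\big\langle\e^{-\ii sH_\RWA(f_\Lambda)}\Omega,\e^{-\ii sH(f_\Lambda)}\Omega\big\rangle\big|=0 .
\]
The same holds after adding arbitrary constants to both operators and arbitrary multiples of $K$ to $H_\RWA(f_\Lambda)$.
\end{proposition}

\begin{proof}
Let $\alpha=1$. In all the stated cases the first vector is $\Omega$, up to a phase. On each eigenspace of $\sigma_x$, the operator $H(f_\Lambda)-\omega_0K$ is a van Hove Hamiltonian, which evolves the vacuum into a coherent state \cite{Der}. The modulus of its vacuum amplitude is $\e^{-F_\Lambda(s)}$, where
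\[
F_\Lambda(s)=\int|f_\Lambda|^2\,\frac{1-\cos s\omega}{\omega^2}\,\dd\mu .
\]
By Duhamel's formula, $|\langle\Omega,\e^{-\ii sH(f_\Lambda)}\Omega\rangle|\le\omega_0s+\e^{-F_\Lambda(s)}$. The mean of $F_\Lambda$ over $[0,\varepsilon]$ is at least
\[
\frac12\int_{\{\omega\ge2/\varepsilon\}}\frac{|f_\Lambda|^2}{\omega^2}\,\dd\mu ,
\]
which diverges as $\Lambda\to\infty$. So the upper limit of the infimum is at most $\omega_0\varepsilon$, for every $\varepsilon\in(0,t]$.
\end{proof}

\section{Discussion}\label{sec:discussion}

Theorems~\ref{thm:main} and~\ref{thm:lower} determine the order of the RWA error. For every $f$ with $\beta<\infty$ and every $t>0$, the lower and upper limits of
\[
\alpha\sup_{0\le s\le t}\|[U(s)-U_\RWA(s)]\Omega\|
\]
lie between $\max\{\sqrt2\|g\|,\beta t\}$ and $18\|g\|+58\beta t$. We have not tried to optimize the numerical constants. A detuning $\Delta K$ with $\Delta\ge0$ amounts to replacing $\omega_0$ by $\omega_0+\Delta/\alpha$. This decreases $\|g\|$ and $\beta$, so \eqref{eq:intro} remains true as written.

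The dependence on the state is also sharp within this class of models. The power $\NN^{1/2}$ in the first term is needed already for one mode \cite[Theorem 2.2]{BFHL}. By Theorem~\ref{thm:lower}(ii), the power $\NN$ in the second term cannot be lowered for any field with a nonresonant atom.

To see that the weight $w$ is needed, take $\omega_0=1$ and discrete modes with $\nu_j=4^j$ and $|f_j|^2=\nu_j^{1+r}$, where $j\ge1$ and $0<r<1$. Then $w(\nu_j)$ is comparable to $\nu_j^r$, which is the value of $\beta_*$ for the mode $j$. Also $\|(\NN\EE)^{1/2}\Phi_n\|=nw(\nu_j)$. So the last term in Theorem~\ref{thm:main}(i) is attained up to a constant, and no bound of order $\alpha^{-1}$ in terms of $\NN$ alone can hold for all $g\in\sps$. For a particular continuous field, a smaller weight may suffice.

The long-time results are less complete. Theorem~\ref{thm:long}(ii) gives the optimal rate $\alpha^{-1}$ up to times of order $\alpha$, and convergence for $t=o(\alpha^2)$. However, its constant is not explicit, and we do not claim that the term $|t|\alpha^{-2}$ is optimal. It is natural to ask whether, for smooth spectral densities, the error is $O(\alpha^{-1})$ uniformly in time once a global phase is removed. Corollary~\ref{cor:dichotomy} also leaves undecided the case in which the only atom is resonant.

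Lastly, the angles in Definition~\ref{def:J} are tuned to a single two-level system. An extension to several spins in a singular field would need a replacement for Lemma~\ref{lem:single}.

\end{document}
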